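\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Paragraph}[Theorem]{}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sA}{{\mathsf A}}

\title[Singh's conjecture in codimension two]{Differential operators on hypersurfaces, commuting matrices and Singh's conjecture in codimension two}
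\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hypersurface over a field of characteristic zero whose singular locus has a component of codimension two carries a differential operator of order two that is not generated by derivations. This leads to a proof of Singh's conjecture for all hypersurfaces of dimension at most three. The main step is a freeness criterion for reflexive modules in terms of their symmetric square.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

On a smooth affine variety over a field $k$ of characteristic zero, every differential operator is a polynomial in derivations. Nakai conjectured that this property characterizes smoothness, and Mount and Villamayor proved it for irreducible curves (cf.~\cite{MV}). Becker and Rego showed that Nakai's conjecture implies that of Zariski and Lipman (\cite{Be}, \cite{Re1}). A counterexample to the latter has recently been announced (\cite{OAI}), so some restriction on the variety appears to be necessary. Hypersurfaces form the most natural class, and for them Singh's paper \cite{Si} of 1986 leads to a sharper statement.

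\medskip

{\bf Singh's conjecture.} {\em Let $A=k[x_1,\ldots,x_n]/(f)$ be reduced. If every differential operator of order at most two on $A$ is a sum of products of two operators of order at most one, then $A$ is regular.}

\medskip

Singh proved this for plane curves and for cones in three-space. Later work has concentrated on isolated singularities of special types, where operators can be written down (see \cite{BLLS}, \cite{DJM}). The general case does not reduce to that of isolated singularities. At the generic point of a component of the singular locus, the hypersurface is a family of isolated singularities. If this family is not trivial, the derivatives of $f$ with respect to the parameters enlarge the Jacobian ideal. This produces derivations which are not seen on a transversal section.

\medskip

{\bf The aim of this paper.} We settle the conjecture in codimension two, with no assumption on the transversal singularities or on the way they vary.

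\medskip

\noindent{\bf Main Theorem \ref{main}.} {\em Singh's conjecture holds for every reduced hypersurface, of any dimension, whose singular locus has an irreducible component of codimension two in the hypersurface.}

\medskip

\noindent{\bf Corollary \ref{threefolds}.} {\em Singh's conjecture holds for all reduced hypersurfaces of dimension at most three.}

\medskip

We do not prove the conjecture in full. What remains is the case in which every component of the singular locus has positive dimension and codimension at least three.

The Main Theorem is deduced from a statement about modules (Theorem \ref{criterion}). Let $T$ be a reflexive module over a normal surface singularity in three-space. If $\Sym^2T$ modulo torsion is reflexive, then $T$ is free. We prove this in two steps.

\medskip

{\bf Step A. Reduction to linear algebra.} We present $T$ as the first syzygy of a module supported on a curve, and project this curve to a line. Multiplication by the two remaining coordinates gives a pair of commuting $\ell\times\ell$ matrices. To such a pair we attach an integer $\Delta$, defined by the rank of an explicit linear map. The hypothesis on $\Sym^2T$ implies that $\Delta$ vanishes at the special fiber.

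\medskip

{\bf Step B. Deformation to the cyclic case.} We then deform the special fiber, preserving both the vanishing of $\Delta$ and the failure of freeness. The New Intersection Theorem shows that this can be done in a family of dimension at least $\ell^2-3$. In a family of this size the singular part of the general member is cyclic, or dual to a cyclic module. For such modules a direct computation gives $\Delta>0$.

\medskip

{\bf Related work.} Huneke and Wiegand proved that a module over a hypersurface domain is free when its tensor square is reflexive (\cite{HW1}). Their work rests on the rigidity of Tor. Our hypothesis kills only one eigenspace of one Tor module, and rigidity does not apply. The splitting of $\Tor(M,M)$ into eigenspaces has been used for other purposes in \cite{Wa} and \cite{LMS}. Deformations of torsion-free modules on plane curves were studied by Rego (\cite{Re2}), and our count of nilpotent pairs follows the method of Baranovsky (\cite{Ba}).

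\medskip

The paper has four parts. Part \ref{partI} translates the problem into homological terms. Part \ref{partII} introduces $\Delta$ and contains the dimension counts. The main results are proved in Part \ref{partIII}, and Part \ref{partIV} contains two examples.

\part{Differential operators and symmetric squares}\label{partI}

\section{Operators of order two}

All rings are Noetherian and contain $\mathbb Q$, and modules are finitely generated. If $W$ is a module of finite dimension over a field, $W^\vee$ denotes its linear dual, with the induced module structure.

\begin{Paragraph}\label{notation} {\bf Notation.}
Let $F$ be a free module over a ring $R$, and let $T\subset F$ be a submodule. We regard elements of $F\otimes F$ as square matrices. We write
$$T^2\subset\Sigma(T)\subset F\otimes F,$$
where $\Sigma(T)$ is the module of symmetric matrices with columns in $T$, and $T^2$ is spanned by the elements $\theta\cdot\theta'=\theta\otimes\theta'+\theta'\otimes\theta$ with $\theta,\theta'\in T$. Both constructions commute with flat base change, and they agree if $T$ is a direct summand of $F$. If $R$ is a domain, $T^2$ is the quotient of $\Sym^2T$ by its torsion.
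\end{Paragraph}

\begin{Paragraph}\label{setting} {\bf The setting.}
Let $A=k[x_1,\ldots,x_n]/(f)$ be reduced, with $f$ non-constant, and let $R$ be $A$ or one of its local rings. We say that $R$ {\em satisfies} (S) if $\Diff^2_k(R)$ is spanned by products of two elements of $\Diff^1_k(R)$. This condition passes from $A$ to its local rings.

Set $f_i=\partial f/\partial x_i$, let $\nabla$ be the column of the $f_i$, and let $J=(f_1,\ldots,f_n)R$. With $T=\Der_k(R)$ there is an exact sequence
\begin{equation}\label{jac}
0\longrightarrow T\longrightarrow R^n\longrightarrow J\longrightarrow0,
\end{equation}
and $\Sigma(T)$ consists of the symmetric matrices $Q$ with $Q\nabla=0$.
\end{Paragraph}

The next lemma is part of Singh's description of the operators of order two.

\begin{Lemma}\label{symbols}
If $R$ satisfies {\rm (S)}, then $\Sigma(T)=T^2$.
\end{Lemma}

\begin{proof}
Lift $Q\in\Sigma(T)$ to a symmetric matrix $(q_{ij})$ over the polynomial ring, or over its localization. Then $\sum_jq_{ij}f_j\in(f)$ for each $i$. Applying $\partial_i$ and summing, we find elements $b_j$ such that the operator
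$$D=\sum_{i,j}q_{ij}\partial_i\partial_j+\sum_jb_j\partial_j$$
satisfies $D(f)\in(f)$. For every $h$ we get
$$D(hf)=hD(f)+fD(h)+2\sum_{i,j}q_{ij}\partial_i(h)f_j\in(f).$$
So $D$ acts on $R$, and the matrix $([[D,x_i],x_j])$ is $2Q$. The same matrix is $\theta\cdot\theta'$ for a product $\theta\theta'$ of derivations, and it is zero for an operator of order at most one.
\end{proof}

\begin{Paragraph}\label{quoted} {\bf Three known results.} Besides standard commutative algebra, we will use the following.
\begin{enumerate}
\item[(ZL)] If $R$ is a local ring as in \ref{setting} and $\Der_k(R)$ is free, then $R$ is regular. This is the Zariski--Lipman conjecture for hypersurfaces (\cite{SS}; see also \cite{Li} and \cite{Ka}).
\item[(HW)] Let $M$ be a module over a local hypersurface ring. If $\Tor_i(M,M)=0$ for all large $i$, then $M$ has finite projective dimension (\cite[Theorem 1.9]{HW2}).
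\item[(NI)] Let $0\to C_m\to\cdots\to C_0\to0$ be a complex of finite free modules over a local ring $O$. If its homology is non-zero and of finite length, then $\dim O\le m$. This is the New Intersection Theorem (\cite[Section 9.4]{BH}).
\end{enumerate}
\end{Paragraph}

\section{The involution on Tor}

Let $G$ be a free resolution of an $R$-module $M$. The complex $G\otimes_RG$ has an involution $\tau$, given by $\tau(v\otimes w)=(-1)^{ij}w\otimes v$ for $v\in G_i$ and $w\in G_j$. Its eigenspaces give a decomposition
$$\Tor^R_i(M,M)=\Tor^R_i(M,M)^+\oplus\Tor^R_i(M,M)^-,$$
which is independent of $G$ and compatible with flat base change.

\begin{Lemma}\label{tor}
Let $0\to T\to F\to M\to0$ be exact, with $F$ free.
\begin{enumerate}
\item[(i)] $\Tor_1(M,M)^-\simeq\Sigma(T)/T^2$.
\item[(ii)] $\Tor_{i+2}(M,M)^{\pm}\simeq\Tor_i(T,T)^{\mp}$ for $i\geq1$.
\item[(iii)] If $F=R$, then $\Tor_i(M,M)^+$ equals $M$, $0$ and $\bigwedge^2T$ for $i=0,1,2$ respectively.
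\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $G$ with $G_0=F$, so that $T=G_1/dG_2$.

(i) Identify $(G\otimes G)_1^-$ with $G_1\otimes F$. Its quotient by the boundaries coming from $G_2\otimes F$ is $T\otimes F$. The differential on this quotient is antisymmetrization, so its kernel is $\Sigma(T)$. The remaining boundaries come from the elements $v\otimes w+w\otimes v$ with $v,w\in G_1$, and they span $T^2$.

(ii) Consider the subcomplex $N=F\otimes G+G\otimes F$. The exact sequence
$$0\to F\otimes F\to(F\otimes G)\oplus(G\otimes F)\to N\to0$$
shows that $H_j(N)=0$ for $j\ge2$. Let $G'$ be the resolution of $T$ with $G'_i=G_{i+1}$. The map $v\otimes w\mapsto(-1)^iv\otimes w$, for $v\in G_i$, identifies $(G\otimes G)/N$ with $G'\otimes G'$ shifted by two, up to the sign of the differential. It carries $\tau$ to $-\tau$. Now use the long exact sequence.

(iii) If $F=R$, then $v\mapsto v\otimes1+1\otimes v$ is an isomorphism $G\simeq N^+$. The same long exact sequence gives the result, since $(T\otimes T)^-=\bigwedge^2T$.
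\end{proof}

\part{Modules of finite length on plane curves}\label{partII}

\section{A complex attached to two commuting matrices}

\begin{Paragraph}\label{diagonal} {\bf The resolution of the diagonal.}
Let $O$ be a ring, let $g\in O[y,z]$ be monic in $z$, and set $C=O[y,z]/(g)$. Take a second set of variables $y',z'$, put $u_1=y-y'$ and $u_2=z-z'$, and write
$$g(y,z)-g(y',z')=\varphi_1u_1+\varphi_2u_2.$$
By averaging, we choose $\varphi_1,\varphi_2$ invariant under the exchange of the two sets of variables.

Let $\mathcal D$ be the differential graded algebra obtained from $C\otimes_OC$ by adjoining exterior variables $e_1,e_2$ of degree one and a polynomial variable $t$ of degree two, with
$$de_i=u_i,\qquad dt=\varphi:=\varphi_1e_1+\varphi_2e_2.$$
In $C[y',z']$ the sequence $u_1,u_2$ is regular, and $g(y',z')$ is a non-zero divisor in the ideal that it generates. Hence $\mathcal D$ is a free resolution of $C$ over $C\otimes_OC$, by \cite[Theorem 4]{Ta}. The exchange of factors extends to an involution $\tau$ of $\mathcal D$, with $\tau e_i=-e_i$ and $\tau t=-t$.
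\end{Paragraph}

\begin{Paragraph}\label{complex} {\bf The complex $\cK(W)$.}
Let $W$ be a $C$-module which is free of rank $\ell$ over $O$. Set
$$\cK(W)=\mathcal D\otimes_{C\otimes_OC}(W\otimes_OW).$$
This is a complex of finite free $O$-modules with an involution, and it commutes with every base change $O\to O'$. If $G$ is a free resolution of $W$ over $C$, then $G\otimes_OG$ resolves $W\otimes_OW$. The quasi-isomorphisms
$$\cK(W)\longleftarrow\mathcal D\otimes_{C\otimes_OC}(G\otimes_OG)\longrightarrow G\otimes_CG$$
commute with the involutions. Therefore
\begin{equation}\label{computes}
H_i(\cK(W)^\pm)=\Tor_i^C(W,W)^\pm.
\end{equation}
The operator $\partial/\partial t$ commutes with $d$, and it maps $\cK_{i+2}^\pm$ isomorphically onto $\cK_i^\mp$ for $i\geq1$. Hence
\begin{equation}\label{periodic}
\Tor^C_{i+2}(W,W)^\pm\simeq\Tor^C_i(W,W)^\mp\qquad(i\geq2).
\end{equation}

Let $\sS$ and $\sA$ be the symmetric and the alternating tensors in $W\otimes_OW$. Their ranks are $s=\ell(\ell+1)/2$ and $a=\ell(\ell-1)/2$. The first terms of $\cK^+=\cK(W)^+$ are
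\begin{gather*}
\cK_0^+=\sS,\qquad\cK_1^+=\sA e_1\oplus\sA e_2,\qquad\cK_2^+=\sA t\oplus\sS e_1e_2,\\
\cK_3^+=\sS e_1t\oplus\sS e_2t,\qquad\cK_4^+=\sS\,\tfrac{t^2}{2}\oplus\sA e_1e_2t.
\end{gather*}
From now on $d_i$ denotes the differential $\cK_i^+\to\cK_{i-1}^+$. In these coordinates
\begin{equation}\label{formulas}
\begin{aligned}
d_3(\sigma_1,\sigma_2)&=(u_1\sigma_1+u_2\sigma_2,\ \varphi_1\sigma_2-\varphi_2\sigma_1),\\
d_4(\sigma,\alpha)&=(\varphi_1\sigma-u_2\alpha,\ \varphi_2\sigma+u_1\alpha).
\end{aligned}
\end{equation}
The operator $(\partial/\partial t)^2$ identifies $d_8$ with $d_4$.
\end{Paragraph}

\section{The invariant $\Delta$}

In this section $O=L$ is an algebraically closed field.

\begin{Definition}
For a $C$-module $W$ of dimension $\ell$ over $L$, set
$$\Delta(W)=s-\rk d_4.$$
We say that $W$ is {\em cocyclic} if $W^\vee$ is cyclic.
\end{Definition}

Write $h_i=h_i(W)=\dim_L\Tor_i^C(W,W)^+$. Counting dimensions in the first terms of $\cK^+$ we obtain
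\begin{equation}\label{euler}
\rk d_3=s+\ell-h_0+h_1-h_2,\qquad\Delta(W)=\ell-h_0+h_1-h_2+h_3.
\end{equation}

\begin{Lemma}\label{smooth}
If $W'$ and $W''$ have disjoint supports, then $\Delta(W'\oplus W'')=\Delta(W')+\Delta(W'')$. If $W$ is supported at smooth points of the curve, then $\Delta(W)=0$.
\end{Lemma}

\begin{proof}
The first claim follows from (\ref{euler}). For the second we may assume that $W$ is supported at one point, with local parameter $w$. Then Tor can be computed over $L[w]$. Arguing as in \ref{complex}, its invariant part is the homology of the two-term complex $w-w':\sA\to\sS$. So $h_0-h_1=s-a=\ell$ and $h_2=h_3=0$.
\end{proof}

\begin{Proposition}\label{cyclic}
Let $C_0$ be the local ring of $C$ at the origin, and let $B=C_0/J$ be a non-zero quotient of finite length.
\begin{enumerate}
\item[(i)] $\Delta(B)\geq0$, and $\Delta(B)>0$ unless $J$ is principal.
\item[(ii)] $\Delta(B^\vee)=\dim_L\bigwedge^2J$.
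\end{enumerate}
In particular, $\Delta(W)>0$ for every cyclic or cocyclic module $W$ of infinite projective dimension supported at the origin.
\end{Proposition}

\begin{proof}
(i) Write $B=L[y,z]_{(y,z)}/I$. Let $\cK'\subset\cK(B)$ be the subcomplex not involving $t$. It is the Koszul complex of $u_1,u_2$ on $B\otimes_LB$, so it computes $\Tor^{L[y,z]}(B,B)$. Thus $H_0(\cK')=B$ and $H_1(\cK')\simeq I/I^2$. Multiplication by $\varphi$ induces a map $H_0(\cK')\to H_1(\cK')$, with cokernel
\begin{equation}\label{cokernel}
H_1(\cK(B))\simeq J/J^2=I/(I^2+(g)).
\end{equation}
Let $m$ be the dimension of the kernel of this map, and let $q$ be the dimension of $\{\alpha\in\sA:u_1\alpha=u_2\alpha=0\}$.

Consider the projection $\ker d_4\to\sS$, $(\sigma,\alpha)\mapsto\sigma$. Its kernel has dimension $q$. By (\ref{formulas}), and after taking eigenspaces, its image consists of those $\sigma$ for which $\sigma\varphi$ is a boundary in $\cK'$. The multiplication map $\sS\to B$ is onto, with kernel of dimension $s-\ell=a$. So the image has dimension $a+m$. Since $\dim\cK_4^+=s+a$, we find that
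$$\Delta(B)=m+q\geq0.$$

Suppose that $m=q=0$. If $v,w$ are in the socle of $B$, then $v\otimes w-w\otimes v$ is killed by $u_1$ and $u_2$. Hence the socle has dimension one. So $I$ is a Gorenstein ideal of height two, and therefore a complete intersection. Thus $I/I^2\simeq B^2$. As $m=0$, the module (\ref{cokernel}) has dimension $\ell$, which means that the class of $g$ in $B^2$ has zero annihilator. One of its coordinates must then be a unit. So $g$ is one of two generators of $I$, and $J$ is principal.

(ii) The spaces $\sS$ and $\sA$ of $B^\vee$ are dual to those of $B$. By (\ref{formulas}), the transpose of the map $d_4$ of $B^\vee$ is
$$(\sigma_1,\sigma_2)\longmapsto(\varphi_1\sigma_1+\varphi_2\sigma_2,\ u_1\sigma_2-u_2\sigma_1).$$
Up to order and sign, these are the components of $d_3(\sigma_2,-\sigma_1)$ for $B$. By (\ref{euler}) and Lemma \ref{tor} (iii), the rank of this map is $s-\dim\bigwedge^2J$.

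Finally, if $J$ is principal, then $B\simeq B^\vee$ has projective dimension one. If it is not, then $\bigwedge^2J\neq0$. This proves the last assertion.
\end{proof}

\section{Dimension counts}

Let $K$ be an algebraically closed field, and let $g\in K[y,z]$ be monic in $z$. Let $Y_\ell$ be the scheme of pairs $(U,V)$ of commuting $\ell\times\ell$ matrices with $g(U,V)=0$. A point $\xi\in Y_\ell$ defines a module $W_\xi$ of dimension $\ell$ on the curve $g=0$, over an algebraic closure of the residue field of $\xi$. Let $Y_\ell^\circ$ be the open set where $W_\xi$ is supported at smooth points of the curve.

\begin{Lemma}\label{open}
The scheme $Y_\ell^\circ$ is smooth of pure dimension $\ell^2$.
\end{Lemma}

\begin{proof}
Fix a closed point $(U,V)$. After a linear change of coordinates, $y$ is \'etale at the points of the support and takes distinct values $y_i$ at them. The product of the completed local rings at these points is $\prod_iK[[y-y_i]]$. So an infinitesimal deformation of $(U,V)$ in $Y_\ell$ is the same as one of $U$.
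\end{proof}

\begin{Lemma}\label{nilpotent}
Let $j\geq1$. The pairs of commuting nilpotent $j\times j$ matrices form a closed set of dimension at most $j^2-1$. Those which define a $K[y,z]$-module that is neither cyclic nor cocyclic form a closed set of dimension at most $j^2-4$.
\end{Lemma}

\begin{proof}
Closedness is clear, as the second set is cut out in the first by rank conditions. Fix $U$ with Jordan blocks of sizes $\lambda_1\ge\cdots\ge\lambda_b$, so that the underlying $K[y]$-module is $W=\bigoplus_i(K[y]/y^{\lambda_i})v_i$. Let $E$ be the algebra of matrices commuting with $U$. The conjugacy class of $U$ has dimension $j^2-\dim E$. So it is enough to bound the codimension in $E$ of the possible matrices $V$.

The quotient of $E$ by its radical is a product of matrix algebras whose sizes add up to $b$. Hence the nilpotent elements of $E$ form an irreducible set of codimension $b$. This proves the first claim, and also the second when $b\geq4$. If $b=1$ the module is cyclic.

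If $b=3$, the nilpotent element $v_1\mapsto v_2\mapsto v_3\mapsto0$ of $E$ makes $W$ cyclic. So the non-cyclic locus has codimension at least four.

If $b=2$ and $\lambda_1=\lambda_2$, the module is non-cyclic only when $V\equiv0$ modulo $y$. This imposes four linear conditions. If $b=2$ and $\lambda_1>\lambda_2$, write
$$Vv_1=p_{11}v_1+p_{21}v_2,\qquad Vv_2=y^{\lambda_1-\lambda_2}p_{12}v_1+p_{22}v_2,$$
with $p_{ik}\in K[y]$. Nilpotency means that $p_{11}(0)=p_{22}(0)=0$. If $p_{21}(0)\ne0$, the module is cyclic. If $p_{12}(0)\neq0$, then $V$ is non-zero on $\ker U$, so the socle has dimension one and the module is cocyclic. Again we have four independent conditions.
\end{proof}

\begin{Proposition}\label{count}
Let $\xi\in Y_\ell$, and assume that $W_\xi=W'\oplus W''$, with $W'$ supported at the origin and $W''$ supported at smooth points.
\begin{enumerate}
\item[(i)] If $\dim\overline{\{\xi\}}\geq\ell^2$, then $W'=0$.
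\item[(ii)] If $\dim\overline{\{\xi\}}\geq\ell^2-3$, then $W'$ is cyclic or cocyclic.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $j=\dim W'>0$, and that $W'$ belongs to one of the two sets of Lemma \ref{nilpotent}, say $\mathcal N$. Then $\xi$ is in the image of the morphism which sends
$$(h,p',p'')\in GL_\ell\times\mathcal N\times Y^\circ_{\ell-j}$$
to the pair of matrices $h(p'\oplus p'')h^{-1}$. This morphism is constant on the orbits of a free action of $GL_j\times GL_{\ell-j}$. By Lemma \ref{open}, its image has dimension at most $\ell^2+\dim\mathcal N-j^2$. Now apply Lemma \ref{nilpotent}.
\end{proof}

\part{Main Theorem}\label{partIII}

\section{A freeness criterion and the Main Theorem}

\begin{Theorem}\label{criterion}
Let $K$ be an algebraically closed field of characteristic zero, and let $R=K[[x,y,z]]/(f)$ be normal of dimension two. Let $T$ be a reflexive $R$-module. If the quotient of $\Sym^2T$ by its torsion is reflexive, then $T$ is free.
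\end{Theorem}

The proof occupies the next section. We first draw the consequence for differential operators.

\begin{Theorem}[{\bf Main Theorem}]\label{main}
Let $k$ be a field of characteristic zero, and let $A=k[x_1,\ldots,x_n]/(f)$ be reduced. Let $\mathfrak p$ be the generic point of an irreducible component of the singular locus, and assume that $\dim A_{\mathfrak p}=2$. Then $A_{\mathfrak p}$ does not satisfy {\rm (S)}, and hence neither does $A$.
\end{Theorem}

\begin{proof}
Complete $A_{\mathfrak p}$, choose a coefficient field, and extend it to its algebraic closure $K$. This gives a faithfully flat map from $A_{\mathfrak p}$ to a ring $R=K[[x,y,z]]/(f)$. Since $A_{\mathfrak p}$ is excellent and the characteristic is zero, $R$ again has an isolated singularity, so it is normal.

Let $T=\Der_k(A_{\mathfrak p})\otimes R\subset R^n$. Both $T$ and $\Sigma(T)$ are kernels of maps between free modules, so they are reflexive. If (S) holds, then $T^2=\Sigma(T)$ by Lemma \ref{symbols}. By Theorem \ref{criterion}, $T$ is free. Then $\Der_k(A_{\mathfrak p})$ is free, contrary to (ZL).
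\end{proof}

\section{Proof of Theorem \ref{criterion}}

\noindent{\bf The strategy.} We assume that $T$ is not free. In Step A we produce a module $W$ of infinite projective dimension on a plane section, with $\Delta(W)=0$. In Step B we replace $W$ by a generization to which Proposition \ref{cyclic} applies.

\begin{Paragraph}\label{prelim} {\bf Preliminary reductions.}
The hypothesis passes to direct summands of $T$, so we may assume that $T\neq0$ has no free summand. In particular $R$ is singular. An isolated hypersurface singularity is finitely determined (see \cite{BGM}), so we may take $f$ to be a polynomial. After a general linear change of coordinates, and up to a constant factor, $f$ is monic in $z$. By Bertini's theorem we may also assume that the plane curve defined by
$$g(y,z)=f(0,y,z)$$
is smooth in a punctured neighborhood of the origin.

The module $T$ is maximal Cohen--Macaulay. The theory of matrix factorizations (\cite{Ei}) gives another such module $T_1$, a free module $F$, and exact sequences
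$$0\to T\to F\to T_1\to0,\qquad0\to T_1\to F\to T\to0.$$
The first one splits locally on the punctured spectrum, so $\Sigma(T)/T^2$ has finite length. Since $T^2$ has depth two and $\Sigma(T)$ is torsion-free, this quotient is zero. By Lemma \ref{tor} (i) and (ii),
\begin{equation}\label{vanishing}
\Tor_3^R(T,T)^+\simeq\Tor_1^R(T_1,T_1)^-=0.
\end{equation}
\end{Paragraph}

\begin{Paragraph}\label{stepA} {\bf Step A. Projection to the $x$-line.}
The semilocalization of $R$ at the minimal primes of $xR$ is a principal ideal domain, so $T$ becomes free over it. Clearing denominators we get an exact sequence
$$0\longrightarrow T\longrightarrow R^r\longrightarrow\cW\longrightarrow0$$
in which $\cW$ vanishes at those primes. The module $\cW$ is non-zero of positive depth, and $W=\cW/x\cW$ has finite length, say $\ell$. Hence $\cW$ is free of rank $\ell$ over $K[[x]]$. Since $T$ is not free, $\cW$ has infinite projective dimension over $R$. Therefore $W$ has infinite projective dimension over $R/xR$.

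We claim that the geometric generic fiber of $\cW$ over $K[[x]]$ is supported at smooth points of the curve $f=0$. A point of its support is a pair $(y(x),z(x))$ of Puiseux series of positive order. If $f$, $f_y$ and $f_z$ vanish there, then so does $f_x$, as one sees by differentiating $f(x,y(x),z(x))=0$. This is impossible, because the singularity is isolated.

Now apply \ref{complex} to $\cW$, with $O=K[[x]]$ and the polynomial $f$. The ring $R$ is the completion of $K[[x]][y,z]/(f)$ at the origin. This completion changes neither $\cW$ nor its Tor modules, since they are finite over $K[[x]]$ and $y,z$ act nilpotently on them modulo $x$. By (\ref{periodic}), Lemma \ref{tor} (ii) and (\ref{vanishing}),
$$H_3(\cK(\cW)^+)\simeq\Tor_5^R(\cW,\cW)^-\simeq\Tor_3^R(T,T)^+=0.$$
So the image of $d_4$ is the kernel of $d_3$, which is a direct summand of the free $K[[x]]$-module $\cK_3^+$. Hence $d_4$ has the same rank on the special and on the generic fiber. By the claim and Lemma \ref{smooth},
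\begin{equation}\label{delta}
\Delta(W)=0.
\end{equation}
\end{Paragraph}

\begin{Paragraph}\label{stepB} {\bf Step B. A family on which $\Delta$ vanishes.}
Let $\mathcal Y\to\mathbb A^1$ be the scheme of triples $(c,U,V)$, where $U,V$ are commuting $\ell\times\ell$ matrices and $f(c,U,V)=0$. Its fiber over $0$ is $Y_\ell$. A basis of $\cW$ defines a morphism $\Spec K[[x]]\to\mathcal Y$ over $\mathbb A^1$. The closed point goes to a point $w\in Y_\ell$ with $W_w=W$. At the image of the generic point, the fiber of $\mathcal Y\to\mathbb A^1$ has local dimension $\ell^2$, by Lemma \ref{open}. By upper semi-continuity of the fiber dimension, there is an irreducible component $Z$ of $Y_\ell$ with
$$w\in Z,\qquad\dim Z\geq\ell^2.$$
Give $Z$ its reduced structure, and from now on let $O=\mathcal O_{Z,w}$.

The universal pair of matrices makes $O^\ell$ a module over $O[y,z]/(g)$. Its support is finite over $\Spec O$, and has the origin as its only point over $w$. So every point of the support specializes to that one. Since the curve is smooth in a punctured neighborhood of the origin, for every $\xi\in\Spec O$ we have
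$$W_\xi=W'_\xi\oplus W''_\xi,$$
with $W'_\xi$ supported at the origin and $W''_\xi$ supported at smooth points. By Lemma \ref{smooth}, $\Delta(W_\xi)=\Delta(W'_\xi)$.

At the generic point of $Z$ we have $W'_\xi=0$, by Proposition \ref{count} (i). Together with (\ref{delta}), this shows that the map $d_4$ of $\cK=\cK(O^\ell)$ has rank $s$ both at the generic and at the closed point of $\Spec O$. As $O$ is a local domain, the cokernel of $d_4$ is free. So its kernel and its image are free direct summands, and
\begin{equation}\label{everywhere}
\Delta(W'_\xi)=0\qquad\text{for all }\xi\in\Spec O.
\end{equation}
\end{Paragraph}

\begin{Paragraph} {\bf End of the proof.}
Recall that $d_8$ is identified with $d_4$. By \ref{stepB},
$$\mathcal C:\qquad0\longrightarrow\coker d_8\longrightarrow\cK_6^+\longrightarrow\cK_5^+\longrightarrow\ker d_4\longrightarrow0$$
is a complex of finite free $O$-modules, and its formation commutes with base change. The homology of its geometric fiber at $\xi$ consists of the spaces $\Tor_i(W_\xi,W_\xi)^+$ for $4\leq i\leq7$. By (\ref{periodic}), these all vanish if and only if $\Tor_i(W_\xi,W_\xi)=0$ for every $i\geq2$. By (HW), this happens if and only if $W'_\xi$ has finite projective dimension.

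A bounded complex of finite free modules over a local ring is exact if and only if its closed fiber is exact. So the support of the homology of $\mathcal C$ is the set of points $\xi$ such that $W'_\xi$ has infinite projective dimension. This set contains $w$. Let $\xi$ be the generic point of one of its components. Then $\mathcal C_\xi$ has non-zero homology of finite length, and (NI) gives $\dim O_\xi\leq3$. Hence the closure of $\xi$ in $Z$ has dimension at least $\ell^2-3$.

By Proposition \ref{count} (ii), $W'_\xi$ is cyclic or cocyclic. By Proposition \ref{cyclic}, $\Delta(W'_\xi)>0$. This contradicts (\ref{everywhere}). \qed
\end{Paragraph}

\section{Hypersurfaces of dimension three}

A component of the singular locus of a threefold which is not a curve is a divisor or a point. These two cases are simpler than the Main Theorem. We give proofs so that Corollary \ref{threefolds} is self-contained.

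\begin{Lemma}\label{divisor}
A singular local ring of dimension one of a reduced hypersurface does not satisfy {\rm (S)}.
\end{Lemma}

\begin{proof}
Suppose that it does. As in the proof of Theorem \ref{main} and in \ref{prelim}, we make a faithfully flat base change to $R=K[[y,z]]/(g)$, with $g$ a polynomial monic in $z$. The module $B=R/JR$ has finite length. Lemma \ref{symbols} and Lemma \ref{tor} (i), applied to (\ref{jac}), give $\Tor_1(JR,JR)^-=0$. So $h_3(B)=0$ by Lemma \ref{tor} (ii). By (\ref{euler}) and Lemma \ref{tor} (iii), $\Delta(B)=-h_2(B)\leq0$. By Proposition \ref{cyclic}, $JR$ is principal, and hence free. Then the module of derivations is free, contrary to (ZL).
\end{proof}

\begin{Lemma}\label{point}
The local ring of a reduced hypersurface at a closed point which is isolated in the singular locus does not satisfy {\rm (S)}.
\end{Lemma}

\begin{proof}
Suppose that it does. Extend $k$ to its algebraic closure $K$ and complete. We obtain $R=S/(f)$, with $S=K[[x_1,\ldots,x_n]]$ and $n\geq2$, and we still have $\Sigma(T)=T^2$. The $f_i$ form a regular sequence in $S$. Set $B=R/J$.

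The Koszul complex $\bigwedge^\bullet R^n$ of $\nabla$ computes $\Tor^S(S/(f_1,\ldots,f_n),R)$. So it is exact in degrees at least two. Its first homology $\omega$ is the annihilator of $f$ in the Gorenstein ring $S/(f_1,\ldots,f_n)$, and thus $\omega\simeq B^\vee$. Write $\omega=T/T'$, where $T'$ is the module of Koszul relations. It has projective dimension at most $n-2$.

Using (\ref{jac}) we identify
$$\Tor_1(T,B)=\{Q\in T\otimes R^n:Q\nabla=0\}/\operatorname{im}(T\otimes T).$$
The symmetric part of such a matrix $Q$ lies in $\Sigma(T)=T^2$. Its alternating part is a Koszul cycle of degree two, hence a boundary, so it has columns in $T'$. Therefore $\Tor_1(T',B)\to\Tor_1(T,B)$ is onto, and $\Tor_1(T,B)\to\Tor_1(\omega,B)$ is zero. Dually, the map $\Ext^1_R(\omega,\omega)\to\Ext^1_R(T,\omega)$ is zero. On the other hand $\Ext^n_R(\omega,\omega)\to\Ext^n_R(T,\omega)$ is injective, because $\Ext_R^{n-1}(T',\omega)=0$. Thus every Yoneda product of $n$ classes in $\Ext^1_R(\omega,\omega)$ vanishes.

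We now find a non-zero product, by the usual trace argument for Atiyah classes (cf.~\cite{AL}). Let $h\in S$ act on $\omega[\varepsilon]/(\varepsilon^2)$ as $h+\varepsilon\,\partial_ih$. Both $f$ and $f_i$ kill $\omega$, so this defines a class $\delta_i\in\Ext^1_R(\omega,\omega)$. Restrict scalars to $P=K[x_1,\ldots,x_n]$. The Koszul resolution of the diagonal computes the algebra $\Ext_P(\omega,\omega)$ as the cohomology of
$$\operatorname{End}_K(\omega)\otimes\textstyle\bigwedge(\eta_1,\ldots,\eta_n),\qquad d=\sum_i[x_i,-]\,\eta_i.$$
Here $\delta_i$ is represented by $\pm\mathrm{id}\otimes\eta_i$. So $\delta_1\cdots\delta_n$ is represented by $\pm\mathrm{id}\otimes\eta_1\cdots\eta_n$. Coboundaries of degree $n$ are sums of commutators and have trace zero, whereas the identity does not. Hence $\delta_1\cdots\delta_n\neq0$, a contradiction.
\end{proof}

\begin{Corollary}\label{threefolds}
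If a reduced hypersurface over a field of characteristic zero satisfies {\rm (S)}, then every irreducible component of its singular locus has positive dimension and codimension at least three. In particular, Singh's conjecture holds in dimension at most three.
\end{Corollary}

\begin{proof}
Localize at the generic point of a component, and apply Theorem \ref{main} and Lemmas \ref{divisor} and \ref{point}.
\end{proof}

\part{Epilogue and examples}\label{partIV}

Codimension two enters our argument through the projection to a line. Over $K[[x]]$, the vanishing of one homology module forces a differential to have constant rank, and the fibers are plane curves, for which the counts of Lemma \ref{nilpotent} are available. In higher codimension one of these two features is lost.

The first example shows that Theorem \ref{criterion} does not extend to all normal surface singularities. The second shows a singular locus along which the hypersurface is not a product. Our proof gives no formula for the missing operator, but in this case one can be found.

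\begin{Example}
Let $R$, $T$ and $T_2$ be the sets of series in $K[[v,w]]$ whose terms have degrees congruent to $0$, $1$ and $2$ modulo $3$, respectively. Then $R$ is the completed cone over the twisted cubic. The module $T$ is reflexive of rank one and is not free. Its symmetric square modulo torsion is $T_2$, which is reflexive.
\end{Example}

\begin{Example}
Let $f=x_1^3+x_2^3+x_3^3+\lambda x_1x_2x_3\in k[x_1,x_2,x_3,\lambda]$, and localize at the generic point of the $\lambda$-axis. Let $J_0=(f_1,f_2,f_3)\subset k(\lambda)[x_1,x_2,x_3]$. The derivative $\partial f/\partial\lambda=x_1x_2x_3$ is not in $J_0$, so the family is not trivial along the axis.

Let $x$ and $\nabla$ be the columns of the $x_i$ and of the $f_i$, for $1\le i\le3$. Let $H$ be the Hessian matrix in these variables, $M$ its adjugate, and $m$ the first column of $M$. From $Hx=2\nabla$ and $x^{\mathsf t}\nabla=3f$ we see that
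$$Q=x_1M-xm^{\mathsf t}-mx^{\mathsf t}\qquad\text{satisfies}\qquad Q\nabla=-3fm.$$
Bordered by zeros, $Q$ lies in $\Sigma(T)$, so it is the symbol of an operator of order two.

Suppose that $Q\in T^2$. Evaluate $Q$ as a quadratic form on the full gradient of $f$, and divide by $f$. This gives
$$m^{\mathsf t}\nabla\in(f)+(J_0,x_1x_2x_3)^2.$$
The left-hand side is homogeneous of degree four, so it lies in $(f)+J_0^2$. Applying $\partial_1$, and using that $f\in J_0$, we get $\det H\in J_0$. This is false, since $\det H$ generates the socle of the Milnor algebra. So this operator is not generated by derivations.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AL} B. Ang\'eniol, M. Lejeune-Jalabert, {\em Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Hermann, Paris, 1989.

\bibitem{Ba} V. Baranovsky, {\em The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001), 3--8.

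\bibitem{Be} J. Becker, {\em Higher derivations and the Zariski--Lipman conjecture}, Proc. Sympos. Pure Math. 30, Part 1 (1977), 3--10.

\bibitem{BGM} Y. Boubakri, G.-M. Greuel, T. Markwig, {\em Invariants of hypersurface singularities in positive characteristic}, Rev. Mat. Complut. 25 (2012), 61--85.

\bibitem{BLLS} P. Brumatti, Y. Lequain, D. Levcovitz, A. Simis, {\em A note on the Nakai conjecture}, Proc. Amer. Math. Soc. 130 (2002), 15--21.

\bibitem{BH} W. Bruns, J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{DJM} R. N. Diethorn, J. Jeffries, C. Miller, N. Packauskas, J. Pollitz, H. Rahmati, S. Vassiliadou, {\em Resolutions of differential operators of low order for an isolated hypersurface singularity}, arXiv:2209.13110.

\bibitem{Ei} D. Eisenbud, {\em Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

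\bibitem{HW1} C. Huneke, R. Wiegand, {\em Tensor products of modules and the rigidity of Tor}, Math. Ann. 299 (1994), 449--476.

\bibitem{HW2} C. Huneke, R. Wiegand, {\em Tensor products of modules, rigidity and local cohomology}, Math. Scand. 81 (1997), 161--183.

\bibitem{Ka} R. K\"allstr\"om, {\em The Zariski--Lipman conjecture for complete intersections}, J. Algebra 337 (2011), 169--180.

\bibitem{Li} J. Lipman, {\em Free derivation modules on algebraic varieties}, Amer. J. Math. 87 (1965), 874--898.

\bibitem{LMS} J. Lyle, J. Monta\~no, K. Sather-Wagstaff, {\em Exterior powers and Tor-persistence}, arXiv:2007.09174.

\bibitem{MV} K. R. Mount, O. E. Villamayor, {\em On a conjecture of Y. Nakai}, Osaka J. Math. 10 (1973), 325--327.

\bibitem{OAI} OpenAI, {\em A singular normal affine surface with free tangent sheaf}, preprint, September 2026, github.com/openai/math.

\bibitem{Re1} C. J. Rego, {\em Remarks on differential operators on algebraic varieties}, Osaka J. Math. 14 (1977), 481--486.

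\bibitem{Re2} C. J. Rego, {\em Compactification of the space of vector bundles on a singular curve}, Comment. Math. Helv. 57 (1982), 226--236.

\bibitem{SS} G. Scheja, U. Storch, {\em Differentielle Eigenschaften der Lokalisierungen analytischer Algebren}, Math. Ann. 197 (1972), 137--170.

\bibitem{Si} B. Singh, {\em Differential operators on a hypersurface}, Nagoya Math. J. 103 (1986), 67--84.

\bibitem{Ta} J. Tate, {\em Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem{Wa} M. E. Walker, {\em Total Betti numbers of modules of finite projective dimension}, Ann. of Math. 186 (2017), 641--646.

\end{thebibliography}

\end{document}
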